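\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\newcommand{\odd}{\mathrm{odd}}

\title{A Short Proof of the Min-Max Theorem for\\ Rooted Circuit-Decompositions of Signed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of McCarty's min-max theorem for the following question. Into how many closed trails can the edges of a signed Eulerian graph be partitioned, if every trail has to be odd and has to pass through a prescribed vertex~$b$?

The proof replaces the trails by a sign on each half-edge. It also shows that the question is a degree-constrained subgraph problem.
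\end{abstract}

\section{Introduction}

We give a new proof of the min-max theorem of McCarty~\cite{McCarty} (Theorem~\ref{thm:main} below), which solves the following problem. Graphs are finite, and loops and parallel edges are permitted. In a \emph{signed graph} every edge has a weight in $\mathbb{Z}_2$. By a \emph{circuit} we mean a closed trail, and a circuit is \emph{non-zero} when the weights of its edges add up to~$1$.

\begin{problem}
\label{problem}
Let $b$ be a vertex of a signed Eulerian graph. How large can $k$ be if the edge-set is partitioned into $k$ non-zero circuits, all passing through~$b$?
\end{problem}

The problem comes from the study of vertex-minors, and its solution settled two conjectures of M\'a\v{c}ajov\'a and \v{S}koviera~\cite{MSodd}. We know of two earlier proofs of the theorem. The original one~\cite{McCarty} builds a matroid out of the optimal decompositions. It verifies basis exchange by reducing to $4$-edge-connected graphs and rerouting circuits there, and it then uses a second reduction to show that the matroid of a minimal counterexample has rank~$1$. Recently Barabash, Geelen, McCarty, McFarland, and Wollan~\cite[Theorem~3]{BGMMW} gave a constructive proof, modelled on the algorithm of Chudnovsky, Cunningham, and Geelen~\cite{CCG} for packing non-zero $A$-paths. Their theorem also allows ``free edges'', which we do not consider.

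Our main point is that there is no need to keep track of the circuits. Give each half-edge a sign, so that the two halves of an edge agree exactly when the edge has weight~$1$, and so that the signs cancel at every vertex other than~$b$. Then the answer to Problem~\ref{problem} is half of the largest possible sum of the signs at~$b$. After this observation, the theorem follows from one counting identity and one lemma about alternating trails. We use no matroid, we never modify the graph, and the only result we assume is the existence of Eulerian circuits.

The tools are classical. Such signings are the bidirected graphs of Edmonds and Johnson~\cite{EJ}, or the orientations of signed graphs of Zaslavsky~\cite{Zaslavsky}. The observation above is a rooted relative of a theorem of Xu and Zhang~\cite{XZ}, by which a connected signed graph has a nowhere-zero $2$-flow exactly when it is Eulerian and has total weight zero. M\'a\v{c}ajov\'a and \v{S}koviera~\cite{MSflow} related rooted decompositions into three circuits to nowhere-zero $3$-flows. The lemma about alternating trails (Lemma~\ref{lem:entry}) is a form of the blossom argument of Gallai~\cite{Gallai}, Tutte~\cite{Tutte52}, and Edmonds~\cite{Edmonds}. Its closest relatives are the barrier theorems of Tutte~\cite{Tutte67} and of Goldberg and Karzanov~\cite{GK}; see also~\cite{ABJRT}. We prove that lemma in full but claim no novelty for it. What is new, to our knowledge, is that these tools apply to Problem~\ref{problem}.

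Section~\ref{sec:minMax} states the theorem. Section~\ref{sec:flows} translates both of its sides into the language of signs, and Section~\ref{sec:proof} finishes the proof. Section~\ref{sec:cor} records two by-products about factors.

\section{The min-max theorem}
\label{sec:minMax}

We first fix our notation, most of which is taken from~\cite{McCarty}. Then we state the theorem and describe the plan of the proof.

\subsection*{Preliminaries}

Let $G$ be a graph and let $X\subseteq V(G)$. The edges with two ends in $X$ form the set $E(X)$, and those with just one end in $X$ form $\delta(X)$. We identify each component of $G-X$ with its vertex-set. The graph is \emph{Eulerian} if it is connected and all degrees are even; then $|\delta(X)|$ is always even.

Every edge, loop or not, consists of two \emph{half-edges}. Ordering them gives an \emph{arc}, which goes from its \emph{tail} to its \emph{head}. A \emph{walk} is a sequence of arcs $(h_1,h_1'),\dots,(h_t,h_t')$ in which $h_i'$ and $h_{i+1}$ are at the same vertex for each $i<t$. These $t-1$ pairs $h_i',h_{i+1}$ are its \emph{transitions}. Its \emph{ends} are its \emph{tail}, the vertex of $h_1$, and its \emph{head}, the vertex of $h_t'$. Walks are non-empty unless we say otherwise. A \emph{trail} is a walk that uses no edge twice, and a \emph{circuit} is a trail whose ends coincide. We write $T^{-1}$ for the reverse of an arc or walk $T$, and $(T,S)$ for $T$ followed by~$S$.

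A \emph{signature} is a function $\gamma\colon E(G)\to\mathbb{Z}_2$, whose values are called \emph{weights}. For $F\subseteq E(G)$, the integer $\gamma(F)$ counts the edges of weight~$1$ in $F$. A trail is \emph{non-zero} if it has an odd number of such edges, and \emph{zero} otherwise. To \emph{shift at} a vertex $v$ is to change the weight of every edge in $\delta(\{v\})$. The signatures that arise from $\gamma$ by repeating this operation are its \emph{shiftings}. They all have the same non-zero circuits.

An \emph{RES-graph} (rooted Eulerian signed graph) $(G,\gamma,b)$ consists of an Eulerian graph, a signature, and a vertex. Its \emph{flooding number} $\tilde\nu(G,\gamma,b)$ is the largest $k$ as in Problem~\ref{problem}, or~$0$ if there is no such partition. This number is invariant under shifting.

\subsection*{Theorem statement}

Call a set $Y$ of vertices \emph{$\gamma$-odd} if
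\[
\gamma(E(Y)\cup\delta(Y))\not\equiv \tfrac12|\delta(Y)| \pmod 2,
\]
and let $\odd_\gamma(G-X)$ count the $\gamma$-odd components of $G-X$.

\begin{theorem}[McCarty~\cite{McCarty}]
\label{thm:main}
Every RES-graph $(G,\gamma,b)$ satisfies
\[
\tilde\nu(G,\gamma,b)=\min_{\gamma',X}\Bigl(\gamma'(E(X))+\tfrac12|\delta(X)|-\odd_{\gamma'}(G-X)\Bigr),
\]
where $\gamma'$ ranges over the shiftings of $\gamma$, and $X$ over the sets with $b\in X\subseteq V(G)$.
\end{theorem}

To see where the expression comes from, cut the circuits of a decomposition at all of their visits to $X$. The pieces are the edges of $E(X)$ and, for each component $Y$ of $G-X$, exactly $|\delta(Y)|/2$ trails that partition $E(Y)\cup\delta(Y)$. Each circuit needs a non-zero piece, and the pieces of an odd component cannot all be non-zero.

\subsection*{Proof outline}

Lemma~\ref{lem:flow} identifies the flooding number with the maximum value of a ``flow''. Lemma~\ref{lem:count} computes the exact gap between the value of a flow and the expression in the theorem. To make the gap vanish, we take a maximum flow and enlarge the set $X=\{b\}$, shifting as needed, for as long as no ``negative trail'' has both ends in $X$. Lemma~\ref{lem:entry} shows that the gap is zero when we get stuck.

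\section{Rooted flows}
\label{sec:flows}

Throughout this section and the next, $(G,\gamma,b)$ is an RES-graph. An \emph{orientation} $\sigma$ gives each half-edge a sign $+1$ or $-1$, so that the two halves of an edge have equal signs if its weight is~$1$ and opposite signs if its weight is~$0$. For a vertex $v$, let $\sigma(v)$ be the sum of the signs of the half-edges at $v$. We call $\sigma$ a \emph{flow} if $\sigma(v)=0$ for every $v\neq b$. The \emph{value} of a flow is the integer $\sigma(b)/2$. A walk is \emph{alternating} if the two half-edges of each of its transitions have opposite signs.

For $F\subseteq E(G)$, let $\sigma(F)$ be the sum of the signs of both halves of all edges in $F$. An edge contributes $\pm2$ if its weight is~$1$, and $0$ otherwise. Hence
\begin{equation}
\label{eq:parity}
\sigma(F)\equiv 2\gamma(F)\pmod 4 .
\end{equation}

\begin{lemma}
\label{lem:flow}
A flow exists, and the maximum value of a flow is $\tilde\nu(G,\gamma,b)$.
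\end{lemma}

\begin{proof}
We may assume that $G$ has an edge. Put $\nu=\tilde\nu(G,\gamma,b)$. If $\nu>0$, partition $E(G)$ into $\nu$ non-zero circuits starting at $b$. If $\nu=0$, take instead one Eulerian circuit starting at $b$; it is necessarily zero. There is a unique orientation in which each of the chosen circuits is alternating and has a positive first half-edge. Signs cancel in each transition, so this is a flow. The signs on each circuit sum to $0$ or $2$, and by~\eqref{eq:parity} they sum to $2$ exactly when the circuit is non-zero. So the flow has value~$\nu$.

Conversely, take a flow of value $k>0$. Pair each negative half-edge with its own positive half-edge at the same vertex. This leaves only $2k$ positive half-edges at $b$ unpaired. Following the pairs partitions $E(G)$ into $k$ circuits that begin and end with unpaired half-edges, and some further circuits all of whose half-edges are paired with each other. The signs sum to $2$ on each of the first $k$ circuits and to $0$ on each further circuit. By~\eqref{eq:parity}, the former are non-zero and the latter are zero. As long as further circuits remain, one of them shares a vertex with one of the first $k$, because $G$ is connected. Splice it into that circuit, which stays non-zero. We end with a partition of $E(G)$ into $k$ non-zero circuits through $b$, so $k\leq\nu$.
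\end{proof}

Given an orientation, a set $X\subseteq V(G)$, and a component $Y$ of $G-X$, an \emph{entry} of $Y$ is an arc from $X$ to $Y$ whose first half-edge is negative.

\begin{lemma}
\label{lem:count}
Let $\sigma$ be a flow and let $b\in X\subseteq V(G)$. Let $n$ be the number of edges in $E(X)$ with two negative halves, and let $m(Y)$ be the number of entries of each component $Y$ of $G-X$. Then the value of $\sigma$ is
\[
\gamma(E(X))+\tfrac12|\delta(X)|-\odd_\gamma(G-X)-2\Bigl(n+\sum_Y\lfloor m(Y)/2\rfloor\Bigr).
\]
\end{lemma}

\begin{proof}
The halves at $X$ of the edges in $\delta(Y)$ have signs summing to $|\delta(Y)|-2m(Y)$. Therefore
\[
\tfrac12\sigma(b)=\tfrac12\sum_{v\in X}\sigma(v)=\gamma(E(X))-2n+\tfrac12|\delta(X)|-\sum_Y m(Y).
\]
The signs at each vertex of $Y$ sum to zero, so we also have $\sigma(E(Y)\cup\delta(Y))=|\delta(Y)|-2m(Y)$. By~\eqref{eq:parity}, then, $Y$ is $\gamma$-odd if and only if $m(Y)$ is odd. Thus $\sum_Y m(Y)=\odd_\gamma(G-X)+2\sum_Y\lfloor m(Y)/2\rfloor$.
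\end{proof}

\section{Completing the proof}
\label{sec:proof}

Given an orientation, a \emph{negative trail} is an alternating trail whose first and last half-edges are both negative. A set $X$ of vertices is \emph{safe} if no negative trail has both ends in $X$. (The two ends may be equal.)

From now on, whenever we shift at a vertex $w$, we also negate all half-edges at $w$. This gives an orientation for the new signature, with the same alternating walks. If $w\neq b$, it turns a flow into a flow of the same value. A safe set $X$ is \emph{saturated} if, for each vertex $w\notin X$, the set $X\cup\{w\}$ is unsafe both before and after shifting at~$w$.

\begin{lemma}
\label{lem:entry}
If $X$ is a saturated safe set, then each component $Y$ of $G-X$ has at most one entry.
\end{lemma}

\begin{proof}
Let $e$ be an entry of $Y$. An \emph{$e$-trail} is an alternating trail whose first arc is $e$ and whose other edges are in $E(Y)$. It \emph{reaches} its head with the sign of its last half-edge. Call $W\subseteq Y$ a \emph{blossom} if every vertex of $W$ is reached with both signs by $e$-trails that avoid $Y-W$. The empty set is a blossom. Let $W$ be a maximal one, and put $U=Y-W$. An $e$-trail that avoids $U$ uses only $e$ and edges of $E(W)$. Since both signs are available at each vertex of $W$, we get the following.
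\begin{itemize}
\item[$(*)$] For each arc $a\neq e^{-1}$ from $W$ to $V(G)-W$, there is an $e$-trail $Q$ avoiding $U$ such that $(Q,a)$ is an alternating trail.
\end{itemize}
If $U$ is empty, then $e$ is the only entry. Indeed, applying $(*)$ to the reverse of a second entry would give a negative trail with both ends in $X$. So suppose that $U$ is non-empty. We will find a larger blossom.

An \emph{approach} is an $e$-trail that ends in $U$ and does not visit $U$ earlier. Its last edge is its only edge with an end in $U$. By $(*)$, every arc from $W$ to $U$ is the last arc of an approach. If $W\neq\emptyset$ then such an arc exists, since $Y$ is connected, and if $W=\emptyset$ then $e$ itself is an approach. So we can fix an approach $T$, with last arc $f$ and head $w\in U$. After shifting at $w$ if necessary, $T$ reaches $w$ with sign $+1$. This shift changes neither the $e$-trails nor the blossoms, and it leaves $X$ safe and $X\cup\{w\}$ unsafe.

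\begin{claim}
\label{clm:ear}
There are an approach $T'$, with last arc $g$, and a possibly empty trail $S$ with all edges in $E(U)$, such that $(f,S,g^{-1})$ is an alternating walk.
\end{claim}

\begin{proof}
Let $R$ be a shortest negative trail with both ends in $X\cup\{w\}$. It has no transition at a vertex of $X$, since cutting it there would give two shorter trails, one of them negative. As $X$ is safe, we may assume, by reversing $R$, that its tail is $w$. Then $(f,R)$ is an alternating walk.

If $R$ stays in $U$, then its head is also $w$, and we take $S=R$ and $T'=T$. Otherwise $R$ begins with $(S,g^{-1})$, where $g^{-1}$ is its first arc that leaves $U$. If $g=f$, or if the tail of $g$ is in $W$, then $g$ is the last arc of an approach, as required. In the remaining case $g\neq f$ and the tail of $g$ is in $X$. Then $R=(S,g^{-1})$, so every edge of $R$ has an end in $U$ and differs from the edge of $f$. Hence $R$ shares no edge with $T$, and $(T,R)$ is a negative trail with both ends in $X$. This is impossible.
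\end{proof}

Let $Z\subseteq U$ consist of $w$ and the vertices of $S$. Approaches use no edge of $E(U)$, so $(T,S)$ and $(T',S^{-1})$ are $e$-trails, and they avoid $U-Z$. At each $z\in Z$, the alternating walk $(f,S,g^{-1})$ has a transition. An initial segment of $(T,S)$ ends with one half-edge of this transition, and an initial segment of $(T',S^{-1})$ ends with the other. So $z$ is reached with both signs. Thus $W\cup Z$ is a blossom, contrary to the maximality of~$W$.
\end{proof}

We can now prove the theorem, which we first recall.

\begin{restated}
Every RES-graph $(G,\gamma,b)$ satisfies
\[
\tilde\nu(G,\gamma,b)=\min_{\gamma',X}\Bigl(\gamma'(E(X))+\tfrac12|\delta(X)|-\odd_{\gamma'}(G-X)\Bigr),
\]
where $\gamma'$ ranges over the shiftings of $\gamma$, and $X$ over the sets with $b\in X\subseteq V(G)$.
\end{restated}

\begin{proof}
Put $\nu=\tilde\nu(G,\gamma,b)$. By Lemma~\ref{lem:flow}, for every shifting $\gamma'$ the maximum value of a flow of $(G,\gamma',b)$ is $\nu$. So Lemma~\ref{lem:count} shows that $\nu$ is at most the minimum.

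The set $\{b\}$ is safe for every flow of value $\nu$, since negating all half-edges of a negative trail from $b$ to $b$ would give a flow of value $\nu+2$. We can therefore choose a shifting $\gamma'$, a flow of $(G,\gamma',b)$ of value $\nu$, and a safe set $X$ containing $b$, so that $|X|$ is as large as possible. Then $X$ is saturated. No edge of $E(X)$ has two negative halves, as it would form a negative trail on its own. By Lemma~\ref{lem:entry}, each component of $G-X$ has at most one entry. So the last term in Lemma~\ref{lem:count} vanishes, and
\[
\nu=\gamma'(E(X))+\tfrac12|\delta(X)|-\odd_{\gamma'}(G-X).\qedhere
\]
\end{proof}

\section{Corollaries}
\label{sec:cor}

We finish with two consequences of Lemma~\ref{lem:flow} that place Problem~\ref{problem} within factor theory.

\subsection*{From circuits to factors}

Replacing each edge of weight~$0$ by a path of two edges of weight~$1$ preserves the flooding number. So the following corollary covers every instance of Problem~\ref{problem}.

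\begin{corollary}
If every edge of an RES-graph $(G,\gamma,b)$ has weight~$1$, then
\[
\tilde\nu(G,\gamma,b)=\tfrac12\deg_G(b)-\min_F\deg_F(b),
\]
where $F$ ranges over the spanning subgraphs of $G$ with $\deg_F(v)=\frac12\deg_G(v)$ for all $v\neq b$.
\end{corollary}

\begin{proof}
An orientation $\sigma$ amounts to a choice of the subgraph $F$ of edges with two negative halves, and $\sigma(v)=\deg_G(v)-2\deg_F(v)$ for every vertex $v$. Now apply Lemma~\ref{lem:flow}.
\end{proof}

In particular, a connected $2\ell$-regular graph decomposes into $\ell$ circuits of odd length through $b$ if and only if $G-b$ has an $\ell$-factor. Conjecture~2 of~\cite{MSodd}, proved in~\cite{McCarty}, asks for such a decomposition whenever $G$ is also $2\ell$-edge-connected and has odd order. It is thus equivalent to the case $m=\ell$ of a theorem of Katerinis~\cite{Katerinis}, which says that under these hypotheses $G-b$ has an $m$-factor for all $1\leq m\leq\ell$.

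\subsection*{From factors to circuits}

Conversely, Problem~\ref{problem} contains the general $f$-factor problem, and so the perfect matching problem. This explains why a blossom argument appears in the proof.

\begin{corollary}
Let $H$ be a graph with no isolated vertex, and let $f\colon V(H)\to\mathbb{Z}_{\geq0}$. Form $(G,\gamma,b)$ by giving the edges of $H$ weight~$1$ and joining a new vertex $b$ to each $v\in V(H)$ by $\deg_H(v)$ edges of weight~$0$ and $2f(v)$ edges of weight~$1$. Then $H$ has a spanning subgraph with degree $f(v)$ at each vertex $v$ if and only if $\tilde\nu(G,\gamma,b)=\frac12\deg_G(b)$.
\end{corollary}

\begin{proof}
The graph $G$ is Eulerian. An orientation $\sigma$ in which all half-edges at $b$ are positive amounts to a choice of the subgraph $F$ of edges of $H$ with two negative halves. For $v\in V(H)$ we then have $\sigma(v)=2f(v)-2\deg_F(v)$. Now apply Lemma~\ref{lem:flow}.
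\end{proof}

\end{document}
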